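\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\ST}{\mathsf{ST}}
\newcommand{\MST}{\mathsf{MST}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\tO}{\tilde O}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mset}{\mathcal{M}}
\newcommand{\tset}{\mathcal{T}}

\title{A Short Proof of the Sublinear Query Bound\\ for the Metric Steiner Tree Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of the metric Steiner Tree problem consists of a metric on $n$ vertices,
accessed through distance queries, and a set of $k$ terminals. Chen, Khanna and Tan proved
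that $\tO(n^{12/7}+n^{6/7}k)$ queries suffice to estimate the optimal cost within a factor
$2-\eps_0$, for a universal constant $\eps_0>0$. Their proof and its later improvements rest
on a reduction to set cover, a long case analysis of the optimal tree, and substantial results
on local matching algorithms.

We give a short proof of their theorem, with the smaller bound $\tO(n^{5/3})$, that uses none
of these. We divide the weight of the terminal minimum spanning tree into one price per
terminal. If this weight is close to twice the optimum, then many disjoint pairs of terminals
can be attached through three-edge stars for less than their prices. We measure a greedy
matching of such pairs by a recursive procedure, whose analysis is one potential function
computation. Apart from textbook facts, we quote only the minimum spanning tree estimator of
Czumaj and Sohler.
\end{abstract}

\section{Introduction}

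The Steiner Tree problem asks for a cheapest tree that connects a given set of
\emph{terminals} in a weighted graph, using other vertices where they help. It has a
polynomial-time $(\ln 4+\eps)$-approximation \cite{BGRS13}, and achieving a factor below
$96/95$ is NP-hard \cite{CC08}.

This paper is about how much of the input must be read to estimate the optimal cost. The input
is a metric $w$ on a set $V$ of $n$ vertices, together with a set $T\subseteq V$ of $k$
terminals. An algorithm knows $V$ and $T$, and learns one distance per query. A minimum
spanning tree (MST) of the terminals costs at most twice the optimum \cite{GP68}, and its
weight can be estimated with a near-linear number of queries \cite{CS09}. Any factor above $2$
is therefore cheap to obtain. Chen, Khanna and Tan \cite{CKT23} showed that a factor strictly
below $2$ is possible with $\tO(n^{12/7}+n^{6/7}k)$ queries. Mahabadi, Roghani, Tarnawski and
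Vakilian lowered the bound to $\tO(n^{5/3})$ \cite{MRTV25} and then to $\tO(n^{3/2})$
\cite{MRTV26}, where they also proved that the exponent $3/2$ is optimal.

These three proofs share the framework of \cite{CKT23}. The terminals are grouped into
clusters at each distance scale, and the algorithm looks for two kinds of improvement to the
MST, one through a set cover problem on the clusters and one through groups of four terminals.
To show that the two kinds suffice, an optimal tree is rewritten in more than a dozen cases.
The clusters are too expensive to compute, so access to them is simulated. The set cover
problem is then reduced to matching and solved with the analysis of Behnezhad \cite{Beh21}.
The paper \cite{MRTV25} keeps the reduction and extends that analysis to multigraphs. The paper
\cite{MRTV26} reuses this extension and adapts the structural theorem of \cite{CKT23} to a
sampled set of terminals.

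\subsection{Our Results}

We give a short and self-contained proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $\eps_0=2^{-27}$. There is a polynomial-time randomized algorithm that makes
$\tO(n^{5/3})$ queries to a metric Steiner Tree instance of optimal cost $\ST$ and, with
probability $1-O(n^{-2})$, returns a number between $\ST$ and $(2-\eps_0)\cdot\ST$.
\end{theorem}

Since $5/3<12/7$, this implies the upper bound of \cite[Theorem 3]{CKT23} for every $k$. The
exponent equals that of \cite{MRTV25}, and we do not recover the optimal exponent of
\cite{MRTV26}. Our contribution is the proof.

The main simplification is to work with single terminals instead of clusters. We order the
terminals and give each a \emph{price}, the bottleneck distance from it to an earlier terminal.
The prices add up to the MST weight. Joining two terminals to an earlier one by a star saves
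both of their prices, and these savings add over disjoint pairs. Conversely, if no such star is
profitable, then the prices add up to noticeably less than twice the optimum
(Lemma~\ref{lem:structure}). One kind of improvement therefore suffices, and the task is a
matching problem from the start. The second simplification is a half-page analysis of the local
greedy matching procedure (Lemma~\ref{lem:greedy}). It allows parallel edges and edge tests of
unequal cost, so it applies directly to distance queries.

\paragraph{Sources of the ideas.}
The plan of subtracting local savings from the MST weight, scale by scale and by means of
maximal matchings, is from \cite{CKT23}. So is the use of random Steiner vertices to dispose of
terminals with many neighbors. Labelling edges by Steiner vertices and testing them lazily
follows \cite{MRTV25}. Three-terminal stars were used by Zelikovsky \cite{Zel93}, and the way
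we find them at consecutive branch nodes follows the proofs of the $5/3$ bound for
$3$-restricted trees \cite{Zel93,BD97}. Prices are an instance of the elder rule from
persistent homology \cite{EH10}, and Claim~\ref{clm:slack} is a moat argument in the spirit of
\cite{GW95}. Step~1 adapts the landmarks of Thorup and Zwick \cite{TZ01}, and Step~2 uses the
truncated search of \cite{CS09}. The local greedy procedure goes back to
\cite{NO08,YYI09,Beh21}, and Lemma~\ref{lem:greedy} is a variant of the bounds in
\cite{Beh21,MRTV25}. Our proof of it adapts the potential function approach that
Dalirrooyfard, Makarychev and Mitrovi\'c \cite{DMM26} used for independent sets. As far as we
know, Lemma~\ref{lem:structure} is new.

\paragraph{Organization.}
Section~\ref{sec:prelim} introduces prices and stars. Section~\ref{sec:alg} describes the
algorithm and proves Theorem~\ref{thm:main} from the two lemmas above, which are proved in
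Sections~\ref{sec:structure} and~\ref{sec:greedy}.

\section{Preliminaries}\label{sec:prelim}

We write $\ST$ for the optimal cost and $\MST$ for the weight of a minimum spanning tree of $T$,
so that $\ST\le\MST\le 2\ST$. Applying the last inequality to a subset of $T$ gives the
\emph{packing bound}: a set of terminals whose pairwise distances exceed $\rho$ has at most
$1+2\ST/\rho$ members. We let $w(v,X)=\min_{x\in X}w(v,x)$, with $w(v,\emptyset)=\infty$. To
\emph{scan} a vertex is to query its distance to every vertex. We assume that $k\ge2$, and that
$n$ exceeds a suitable constant, since smaller instances can be solved exactly. The phrase
\emph{with high probability} means with probability $1-O(n^{-3})$.

We quote two results. In the first, the success probability is boosted by taking medians.

\begin{theorem}[\cite{CS09}]\label{thm:cs}
For every constant $\eps>0$, a polynomial-time algorithm with $\tO(n)$ queries returns, with
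high probability, a number between $\MST$ and $(1+\eps)\MST$.
\end{theorem}

\begin{lemma}[Chernoff bound]
If $Y$ is a sum of independent indicator variables with $\E Y\le\mu$, and $0<x\le\mu$, then
$\Pr[\,|Y-\E Y|>x\,]\le 2e^{-x^2/(3\mu)}$.
\end{lemma}

\paragraph{Prices and stars.}
Fix an order on $T$. We call earlier terminals \emph{older}, and denote the oldest by $r$. A
\emph{$t$-component} is a connected component of the graph on $T$ whose edges are the pairs at
distance at most $t$. The \emph{price} $\beta(a)$ of a terminal $a\ne r$ is the least $t$ for
which the $t$-component of $a$ contains an older terminal, and $\beta(r)=0$. Thus a terminal
$a\ne r$ is the oldest in its $t$-component if and only if $\beta(a)>t$.

A \emph{star for the pair $\{a,b\}$} is a tuple $(v;a,b,c)$, where $a,b,c$ are distinct
terminals, $c$ is older than both $a$ and $b$, and the \emph{center} $v$ is any vertex. Its
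cost is $w(v,a)+w(v,b)+w(v,c)$. By the triangle inequality,
\begin{equation}\label{eq:leg}
\beta(b)\le w(b,c)\le\cost(v;a,b,c)-w(v,a),
\end{equation}
and the same holds with $a$ and $b$ exchanged.

\begin{lemma}\label{lem:exchange}
We have $\MST=\sum_{a\in T}\beta(a)$. Moreover, if $\{a_i,b_i\}$ are disjoint pairs and
$(v_i;a_i,b_i,c_i)$ are stars for them, then
\[
\ST\le\MST-\sum_i\big(\beta(a_i)+\beta(b_i)-\cost(v_i;a_i,b_i,c_i)\big).
\]
\end{lemma}
\begin{proof}
Buy the stars, set the weights of the edges $(a_i,c_i)$ and $(b_i,c_i)$ to zero, and complete
the solution by a minimum spanning tree of $T$ under the new weights. By Kruskal's algorithm
this tree weighs $\int_0^\infty(\kappa(t)-1)\,dt$, where $\kappa(t)$ is the number of
$t$-components under the new weights. The oldest terminal of such a component is either $r$, or
a terminal that belongs to no pair and has price above $t$. The integral is therefore at most
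the total price of the terminals outside the pairs. When there are no pairs, this count of
components is exact, which gives the first statement.
\end{proof}

\section{Algorithm for a $(2-\eps_0)$-Estimation}\label{sec:alg}

The following converse to Lemma~\ref{lem:exchange} is the source of the improvement over
factor $2$. We prove it in Section~\ref{sec:structure}.

\begin{lemma}\label{lem:structure}
Let $y:T\to\mathbb{R}$ satisfy $0\le y\le\beta$, and suppose that
$y(a)+y(b)\le\cost(v;a,b,c)$ for every star. Then $\sum_{a\in T}y(a)\le(2-2^{-8})\cdot\ST$.
\end{lemma}

\subsection{The Algorithm and Its Analysis}

\subsubsection*{Overview of the algorithm}

We look for a maximal matching among the pairs that have a star cheaper than their total price.
If the matching is heavy, Lemma~\ref{lem:exchange} shows that $\ST$ is well below $\MST$. If it
is light, we set the prices of the matched terminals to zero, and Lemma~\ref{lem:structure}
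shows that $\ST$ is well above $\MST/2$.

Terminals of high price are few, so we can find and scan all of them. The matching on terminals
of low price is only sampled. To make sampling cheap, Step~1 adds a few terminals so that no
terminal of low price has many possible partners. Step~2 approximates prices, Step~3 defines
the matchings, and Step~4 estimates their weight. The parameters are
\[
\delta=2^{-11},\qquad\gamma=2^{-17},\qquad\eps=2^{-30},\qquad\theta=\eps/(7n^{2/3}).
\]
We begin by estimating $\MST$ within a factor $3/2$ using Theorem~\ref{thm:cs}. If the estimate
is zero we return it. Otherwise we rescale $w$ to make the estimate equal to $3$, so that
$1\le\ST\le\MST\le3$.

\subsubsection*{Step 1. Adding landmarks}

\begin{lemma}\label{lem:landmarks}
With high probability and $\tO(n^{5/3})$ queries, we can find and scan a set $R$ of at most
$\eps/\theta$ vertices, each within distance $\theta$ of $T$, with the following property. For
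$a\in T\cup R$ let
\[
N(a)=\{v\in V:\ w(a,v)<\min\{\theta,w(a,R)\}\}.
\]
Then for every $a$, there are $\tO(n^{2/3})$ pairs $(v,b)\in V\times(T\cup R)$ with
$v\in N(a)\cap N(b)$, counting those with $b=a$.
\end{lemma}
\begin{proof}
We use the following fact twice. Suppose that a random set $R'$ omits each vertex $v$
independently with probability at most $e^{-\omega_v}$, where $\omega_v\ge0$. Then with high
probability
\begin{equation}\label{eq:hit}
\sum_{v:\ w(a,v)<w(a,R')}\omega_v\ \le\ 5\ln n\qquad\text{for all }a\in T.
\end{equation}
Indeed, sort the vertices by their distance from $a$, and take the shortest prefix of total
weight at least $5\ln n$, if there is one. The inequality for $a$ can fail only if $R'$ misses
this prefix, which has probability at most $n^{-5}$.

First, put each vertex in a set $R_1$ independently with probability $n^{-1/3}$, and scan
$R_1$. Let $C(v)=\{b\in T: w(b,v)<w(b,R_1)\}$. By \eqref{eq:hit}, each terminal lies in at most
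$5n^{1/3}\ln n$ of these sets, so $\sum_v|C(v)|\le5n^{4/3}\ln n$.

Second, query each pair $(v,b)\in V\times T$ independently with probability
$\rho=n^{-2/3}/\ln n$. Put $v$ in a set $R_2$ if $b\in C(v)$ for some queried pair $(v,b)$, and
scan $R_2$. Then $\E|R_2|\le5n^{2/3}$, and \eqref{eq:hit} with $\omega_v=\rho|C(v)|$ gives
\begin{equation}\label{eq:twohop}
\sum_{v:\ w(a,v)<w(a,R_2)}|C(v)|\ \le\ 5n^{2/3}\ln^2n\qquad\text{for all }a\in T.
\end{equation}
By the Chernoff bound, $|R_1|+|R_2|\le7n^{2/3}=\eps/\theta$ and the number of queries is
$O(n^{5/3})$, with high probability.

Let $R$ consist of the members of $R_1\cup R_2$ within distance $\theta$ of $T$. For $a\in R$
the set $N(a)$ is empty. For $a\in T$, every $v\in N(a)$ satisfies
$w(a,v)<w(a,R_1\cup R_2)$. So every pair $(v,b)$ in the statement has $b\in C(v)$ and is
counted in \eqref{eq:twohop}.
\end{proof}

We call the members of $R$ \emph{landmarks}, make them terminals, and order the terminals so
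that the landmarks come first. From now on $T$, $\ST$, $\MST$ and $\beta$ refer to this enlarged
instance, and $\ST_0$ is the original optimal cost. Attaching all landmarks to original
terminals costs at most $|R|\theta\le\eps$. Hence
\begin{equation}\label{eq:enlarge}
1\le\ST_0\le\ST\le\ST_0+\eps\qquad\text{and}\qquad\ST\le\MST\le4.
\end{equation}

\subsubsection*{Step 2. Approximating the prices}

\begin{lemma}\label{lem:prices}
There is a function $p$ on $T$ with $0\le p\le\beta$ and $\sum_ap(a)\ge\MST-11\eps$, each value
of which can be computed deterministically with $\tO(n)$ queries. Every nonzero value is at
least $\eps/(2n)$, and no landmark $a$ has $0<p(a)\le\theta$.
\end{lemma}
\begin{proof}
Consider the $J=O(\log n)$ \emph{thresholds} $t=(1+\eps)^i\eps/n\le4$ with $i\ge0$, and let
$\Lambda=18J/\eps^2$. For $a\ne r$, the procedure $\Test(a,t)$ starts with $X=\{a\}$. While
$|X|\le\Lambda$ and some terminal $u$ has $\eps t<w(u,X)\le t$, it adds the oldest such $u$ to
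$X$. The test \emph{passes} if at the end $|X|\le\Lambda$ and no terminal older than $a$ is
within distance $t$ of $X$. Running it only requires scanning $X$.

Suppose that the test passes. Every terminal is then either within $\eps t$ of $X$ or farther
than $t$ from $X$. No edge of weight at most $(1-\eps)t$ joins the two groups, and the first
group contains $a$ and no older terminal. Hence $\beta(a)>(1-\eps)t$. We let $p(a)$ be the
largest value of $(1-\eps)t$ over the passing tests. We set $p(a)=0$ instead if $a=r$, if no
test passes, or if $a$ is a landmark and this value is at most $\theta$.

It remains to bound $\sum_a(\beta(a)-p(a))$. The rule for landmarks loses at most
$|R|\theta\le\eps$, and terminals of price at most $\eps/n$ lose at most $\eps$ together. For
any other terminal $a$, let $t_a$ be the largest threshold below $\beta(a)$, so that
$\beta(a)\le(1+\eps)t_a$. If $\Test(a,t_a)$ passes, the loss at $a$ is at most
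$2\eps\beta(a)$, and these losses add up to at most $8\eps$.

Now fix $t$ and consider the terminals $a$ with $t_a=t$ whose test fails. Each is the oldest in
its $t$-component, and this component contains its set $X$ and all terminals within $t$ of $X$.
The failure therefore means that $|X|>\Lambda$. These sets $X$ lie in different
$t$-components, so all distances within their union exceed $\eps t$. By the packing bound the
union has at most $9/(\eps t)$ members. Thus at most $9/(\eps t\Lambda)$ terminals fail, and
each loses at most $2t$. The sum over all thresholds is at most $18J/(\eps\Lambda)=\eps$.
\end{proof}

\subsubsection*{Step 3. Matching the profitable pairs}

Let $\{a,b\}$ be a pair with $p(a)+p(b)>0$. Its \emph{scale} is the number $s=2^i\theta$, with
$i\in\mathbb{Z}$, for which $s/2<p(a)+p(b)\le s$. There are $O(\log n)$ possible scales. A scale
is \emph{small} if $s\le\theta$, and \emph{large} otherwise. A star for the pair is
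\emph{profitable} if its cost is at most $(1-\delta)(p(a)+p(b))$. By \eqref{eq:leg}, a
profitable star with center $v$ satisfies $p(b)\le(1-\delta)(p(a)+p(b))-w(v,a)$, and hence
\begin{equation}\label{eq:profit}
w(v,a)+\delta s/2<p(a)\le s.
\end{equation}
The same holds for $b$.

We build a set $S$ by going through the terminals from oldest to youngest, adding $a$ to $S$ and
scanning it whenever $w(a,S)>\delta\theta$. By the packing bound, $|S|=O(n^{2/3})$. Every
terminal outside $S$ is within $\delta\theta$ of an older member of $S$.

For each scale $s$ we define a multigraph $H_s$ on the vertex set
$U_s=\{a:\delta s/2<p(a)\le s\}$. It has an edge $(v,\{a,b\})$, joining $a$ and $b$, whenever
the pair $\{a,b\}$ has scale $s$ and has a profitable star $(v;a,b,c)$. At large scales we also
require that $c\in S$. Given a matching $\mset_s$ in each $H_s$, we put
\[
\Gamma=\sum_s s\cdot|V(\mset_s)|,
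\]
where $V(\mset_s)$ is the set of terminals matched by $\mset_s$.

\begin{lemma}\label{lem:sandwich}
For any matchings, $\ST\le\MST-\gamma\Gamma$. If all of them are maximal, then also
$\MST-\gamma\Gamma\le(2-2^{-26})\cdot\ST+\eps$.
\end{lemma}
\begin{proof}
Split the scales $2^i\theta$ into twelve classes according to $i\bmod12$, and take a class that
contributes at least $\Gamma/12$. Since $2/\delta=2^{12}$, the sets $U_s$ in this class are
disjoint, and so are the matched pairs. A pair of scale $s$ contributes $2s$ to $\Gamma$, and
its profitable star saves at least $\delta s/2$ in Lemma~\ref{lem:exchange}. Hence
$\ST\le\MST-\delta\Gamma/48\le\MST-\gamma\Gamma$.

Now suppose that the matchings are maximal. Let $y(a)=0$ if $a$ is matched at some scale, and
$y(a)=(1-2\delta)p(a)$ otherwise. We check the hypothesis of Lemma~\ref{lem:structure} for a
star $(v;a,b,c)$. If $y(a)$ or $y(b)$ is zero, it follows from \eqref{eq:leg}. Otherwise the
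pair has a scale $s$, and by maximality no edge of $H_s$ joins $a$ and $b$. If $s$ is small, the
star is not profitable. If $s$ is large, replace $c$ by a member of $S$ that is within
$\delta\theta$ of $c$ and is not younger than $c$. The new star is not profitable, and its cost
exceeds the old cost by at most $\delta\theta<\delta(p(a)+p(b))$. In both cases
$\cost(v;a,b,c)\ge(1-2\delta)(p(a)+p(b))=y(a)+y(b)$.

The values $p(a)$ of the matched terminals add up to at most $\Gamma$, so
Lemmas~\ref{lem:structure} and~\ref{lem:prices} give
$(1-2\delta)(\MST-11\eps-\Gamma)\le(2-2^{-8})\ST$. Therefore
$\MST-\Gamma\le(2-2^{-9})\ST+11\eps$. Adding $\gamma$ times this inequality to $1-\gamma$ times
the inequality $\MST\le2\ST$ completes the proof.
\end{proof}

\subsubsection*{Step 4. Estimating $\Gamma$}

At a large scale, every $a\in U_s$ has $\beta(a)>\delta\theta$ and so belongs to $S$. We compute
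$p$ on $S$ with $\tO(n^{5/3})$ queries. Since $S$ has been scanned, we then know $H_s$ for every
large $s$, and we choose a maximal matching in it.

At a small scale we use random greedy matching, in the following general setting. Let $\Omega$
be a finite set of \emph{candidates}, each with two distinct endpoints. Let $H$ be a multigraph
on a vertex set $U$ whose edges are some of the candidates. Suppose that testing whether a
candidate $e$ is an edge, from an endpoint $a\in U$, has a fixed cost $q(a,e)\ge0$, and let
$q(a)$ be the sum of these costs over all candidates with endpoint $a$. Draw $e_1,\dots,e_m$
independently and uniformly from $\Omega$. Go through them in order, and add $e_j$ to the
matching if it is an edge whose endpoints are both unmatched. By induction on $i$, the following
procedure decides whether $a\in U$ is still unmatched after $i$ draws.

\begin{quote}
$\Free(a,i)$: For $j=1,\dots,i$, if $a$ is an endpoint of $e_j$, test $e_j$ from $a$. If $e_j$
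is an edge with other endpoint $b$, and $\Free(b,j-1)$ returns true, then stop and return false.
If the loop ends, return true.
\end{quote}

The cost of a call is the total cost of its tests, including those in recursive calls, with no
reuse of earlier results. We prove the next lemma in Section~\ref{sec:greedy}.

\begin{lemma}\label{lem:greedy}
The expected total cost of the calls $\Free(a,m)$, over all $a\in U$, is at most
$\frac{2m}{|\Omega|}\sum_{a\in U}q(a)$.
\end{lemma}

We apply this to $H_s$ for each small scale $s$. The candidates are all $(v,\{a,b\})$ with
$v\in V$ and distinct $a,b\in T$, and $m=\lceil7|\Omega|\ln n\rceil$. Since $|\Omega|\le n^3$,
with high probability every candidate is drawn at every small scale, and then the greedy
matchings $\mset_s$ are maximal.

\begin{observation}\label{obs:test}
At a small scale, the tests can be implemented with $q(a)=\tO(n^{5/3})$ queries for every
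$a\in U_s$.
\end{observation}
\begin{proof}
Suppose that $(v,\{a,b\})$ is an edge. Then $0<p(a)\le\theta$, so $a$ is not a landmark. It is
thus younger than all landmarks, and $p(a)\le\beta(a)\le w(a,R)$. Now \eqref{eq:profit} gives
$v\in N(a)$. In the same way $v\in N(b)$.

Whenever we call $\Free(a,\cdot)$, we will already have scanned $a$ and computed $p(a)$. The
distances to $R$ are known as well. To test $(v,\{a,b\})$ from $a$, we reject at no cost if
$v\notin N(a)$. Otherwise we query $w(v,b)$, and reject if $v\notin N(b)$. In the remaining case
we scan $v$ and $b$ and compute $p(b)$. This takes $\tO(n)$ queries, decides the test, and
prepares a recursive call on $b$. So $q(a)$ is at most $n|N(a)|$, plus $\tO(n)$ for each pair
$(v,b)$ with $v\in N(a)\cap N(b)$. By Lemma~\ref{lem:landmarks}, this is $\tO(n^{5/3})$.
\end{proof}

Let $\lambda=36\ln n/(\gamma\eps^2)$. At each small scale $s$, we sample every terminal
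independently with probability $\lambda s$, which is at most $1$ for large $n$. For each sampled
terminal $a$, we scan $a$, compute $p(a)$, and call $\Free(a,m)$ if $a\in U_s$. Let $Y$ be the
number of these calls, over all small scales, that return false. Our estimate $\hat\Gamma$ is
$Y/\lambda$ plus the exact contribution of the large scales.

Once the matchings are fixed, $Y$ is a sum of independent indicators, and $\E Y/\lambda$ is the
contribution of the small scales to $\Gamma$. By Lemma~\ref{lem:sandwich} we have
$\Gamma\le4/\gamma$, so the Chernoff bound gives $|\hat\Gamma-\Gamma|\le\eps$ with high
probability.

Since $\sum_ap(a)\le4$, we have $|U_s|=O(1/s)$. By Lemma~\ref{lem:greedy} and
Observation~\ref{obs:test}, the expected number of queries at a small scale $s$ is at most
\[
\lambda s\cdot\Big(n\cdot\tO(n)+|U_s|\cdot\tO(n^{5/3})\Big)=\tO(\theta n^2+n^{5/3})=\tO(n^{5/3}).
\]

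\subsubsection*{Completing the proof of Theorem~\ref{thm:main}}

We apply Theorem~\ref{thm:cs} to the enlarged terminal set to get a number $\hat M$ with
$|\hat M-\MST|\le\eps$. We return $\hat M-\gamma\hat\Gamma+2\eps$, converted back to the original
units. By Lemma~\ref{lem:sandwich} and \eqref{eq:enlarge}, with high probability
\[
\ST_0\ \le\ \hat M-\gamma\hat\Gamma+2\eps\ \le\ (2-2^{-26})\ST+5\eps\ \le\
(2-2^{-26})\ST_0+7\eps\ \le\ (2-2^{-27})\ST_0 .
\]

Conditioned on the success of the rescaling and of Step~1, the expected number of queries is at
most some $B=\tO(n^{5/3})$. To get a worst-case bound, we make $O(\log n)$ independent runs, cut
each off after $2B$ queries, and use the first one that finishes. By Markov's inequality, a run
finishes with probability at least $1/3$. It finishes with a wrong answer with probability
$O(n^{-3})$, so the overall failure probability is $O(n^{-2})$. The running time is polynomial,
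because $m$ is polynomial and each recursive call of $\Free$ follows a test that makes a query.
\qed

\subsection{Proof of Lemma~\ref{lem:structure}}\label{sec:structure}

We cut an optimal tree into one path per terminal. If $\sum_ay(a)$ were close to $2\ST$, then
each $y(a)$ would be about twice the length of its path, and the leaves below a node would be
about equally far from it. A branch node and its parent would then yield a star that violates
the hypothesis. The one complication is that the oldest leaf below a node may lie unusually
deep, and Claim~\ref{clm:short} shows that this affects only a small part of the tree.

Let $\tset$ be an optimal Steiner tree rooted at $r$, and let $L=\ST$ be its length. We split
vertices into copies joined by edges of length zero, and merge the two edges at any non-root
node with a single child. In this way we may assume that $r$ has one child, that the other
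terminals are exactly the leaves, and that each remaining node has two children. We call the
remaining nodes \emph{branch nodes}. Every node is a copy of a vertex, and distances along
$\tset$ are at least the distances in $w$. We regard the edges as line segments, and write
$|\cdot|$ for total length.

For a leaf $a$, let $x_a$ be its lowest ancestor that has an older leaf below it, or $r$ if
there is none. Let $P_a$ be the path from $a$ to $x_a$, and let $\ell_a=|P_a|$. These paths
partition the edges, so $\sum_a\ell_a=L$. Here and below, sums range over the leaves. Each
branch node equals $x_a$ for exactly one $a$, and is an inner node of $P_b$, where $b$ is the
oldest leaf below it. We then say that $a$ \emph{hangs from} $b$.

For a point $x$ of $\tset$, let $f(x)$ be its distance along $\tset$ to the nearest terminal.
The function $f$ is piecewise linear with slopes $\pm1$. Let $Z$ be the set of points at which
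$f$ decreases as we move toward the root, and put $z_a=2|P_a\cap Z|$. Along any upward path $P$,
the value of $f$ changes by $|P|-2|P\cap Z|$. In particular $f(x_a)=\ell_a-z_a$, and
\begin{equation}\label{eq:depth}
\text{if $a$ hangs from $b$, the part of $P_b$ below $x_a$ has length at most }
f(x_a)+z_b\le\ell_a+z_b.
\end{equation}
Finally, let $\sigma=L-\frac12\sum_ay(a)$ and $d_a=\max\{0,\,2\ell_a-y(a)\}$. Our goal is to show
that $L\le456\sigma$. If a leaf $c$ is older than two leaves $a$ and $a'$, then the node where
the paths between the three meet is the center of a star for $\{a,a'\}$. The hypothesis
therefore gives
\begin{equation}\label{eq:star}
2\ell_a+2\ell_{a'}-d_a-d_{a'}\ \le\ y(a)+y(a')\ \le\
\text{the length of the subtree spanned by $a,a',c$}.
\end{equation}

\begin{claim}\label{clm:slack}
$\sum_az_a=2|Z|\le2\sigma$, and $\sum_ad_a\le4\sigma$.
\end{claim}
\begin{proof}
Fix $t>0$, avoiding the finitely many values that $f$ takes at nodes and local maxima. For a
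leaf $a$, let $K_a$ be the connected component of $\{x:f(x)\le t\}$ that contains $a$. This set
is a connected union of balls of radius $t$ around terminals, so all its terminals lie in one
$2t$-component. Hence if $y(a)>2t$, then $a$ is the oldest terminal in $K_a$. For such leaves
the sets $K_a$ are therefore disjoint and avoid $r$. We find one or two points with $f=t$ in
each of them.
\begin{itemize}
\item The highest point of $K_a$ has $f=t$ and is not in $Z$.
\item If also $\ell_a\le t$, then $K_a$ contains $x_a$, so $x_a\neq r$. The path from $x_a$ down
to an older leaf must leave $K_a$, and it does so at a point of $Z$ with $f=t$.
\end{itemize}
Since $f$ has slopes $\pm1$, the number of points of $Z$ with $f=t$ integrates over $t$ to
$|Z|$, and the number of other points with $f=t$ integrates to $L-|Z|$. The two items thus give
\[
\sum_a\frac{y(a)}2\le L-|Z|\qquad\text{and}\qquad
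\sum_a\max\Big\{0,\ \frac{y(a)}2-\ell_a\Big\}\le|Z|.
\]
The first inequality says that $|Z|\le\sigma$. Since $\sum_a(\ell_a-y(a)/2)=\sigma$, the second
gives $\sum_ad_a/2\le\sigma+|Z|\le2\sigma$.
\end{proof}

We call a leaf $a$ \emph{short} if it hangs from a leaf $b$ and $\ell_a\le4z_b$.

\begin{claim}\label{clm:short}
The sum of $\ell_a$ over all short leaves is at most $106\sigma$.
\end{claim}
\begin{proof}
Fix $b$, and list the short leaves that hang from $b$ in their order along $P_b$. Split the list
into consecutive triples and at most two leftover leaves. The leftover leaves contribute at most
$8z_b$.

Consider a triple $\{a,a',c\}$ in which $c$ is the oldest, and let $g$ be the length of the
subpath of $P_b$ spanned by $x_a,x_{a'},x_c$. The subtree spanned by the triple has length
$\ell_a+\ell_{a'}+\ell_c+g$, so \eqref{eq:star} gives
\[
\ell_a+\ell_{a'}\le\ell_c+g+d_a+d_{a'}.
\]
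The value $f(x_c)=\ell_c-z_c$ is at most $\ell_a+g$ and at most $\ell_{a'}+g$, so
\[
2\ell_c\le\ell_a+\ell_{a'}+2g+2z_c.
\]
Three times the first inequality plus twice the second reads
\[
\ell_a+\ell_{a'}+\ell_c\le7g+4z_c+3(d_a+d_{a'}).
\]
By \eqref{eq:depth}, all these subpaths lie within distance $5z_b$ of $b$, so their lengths $g$
add up to at most $5z_b$. Summing over all triples and all $b$, and using Claim~\ref{clm:slack},
the total is at most $(8+35+4)\sum_az_a+3\sum_ad_a\le106\sigma$.
\end{proof}

We now bound $\ell_a$ for every leaf $a$. Let $x$ be the parent of $x_a$, or $r$ if $x_a=r$.
Note that each branch node plays the role of $x$ for at most two leaves.

\textbf{Case 1.} $x=x_{a'}$ for a leaf $a'$ that is not short. Let $a'$ hang from $b$, so that
$b$ is older than both $a$ and $a'$. The node $x_a$ is a child of $x$, and so lies on $P_{a'}$
or on $P_b$. The subtree spanned by $a,a',b$ thus consists of $P_a$, $P_{a'}$ and the part of
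$P_b$ below $x$. By \eqref{eq:depth}, its length is at most $\ell_a+2\ell_{a'}+z_b$. Now
\eqref{eq:star} gives
\[
\ell_a\le z_b+d_a+d_{a'}\le\ell_{a'}/4+d_a+d_{a'}.
\]
The leaves in this case contribute at most $L/2+3\sum_ad_a\le L/2+12\sigma$ in total.

\textbf{Case 2.} $x=r$, or $x=x_{a'}$ for a short leaf $a'$. Let $E_a$ be the edge from $x_a$
to $x$, which is empty if $x_a=r$. Then
\[
\ell_a=f(x_a)+z_a\le f(x)+2|E_a\cap Z|+z_a,
\]
where $f(x)=0$ if $x=r$, and $f(x)\le\ell_{a'}$ otherwise. The edges $E_a$ are distinct. By the
two claims, the leaves in this case contribute at most
$2\cdot106\sigma+2\sigma+2\sigma=216\sigma$ in total.

Together the two cases give $L\le L/2+228\sigma$, that is, $L\le456\sigma$. Therefore
\[
\sum_ay(a)=2L-2\sigma\le(2-1/228)\cdot L\le(2-2^{-8})\cdot\ST.\tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:greedy}}\label{sec:greedy}

Let $F_i\subseteq U$ be the set of vertices that are unmatched after $i$ draws, and let $W_i(a)$
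be the cost of $\Free(a,i)$. Both depend only on $e_1,\dots,e_i$. Let $\deg_i(a)$ be the number
of edges from $a$ to $F_i$, and let $A_i(a)$ be the sum of $W_i(b)$ over all edges $ab$ of $H$.
Parallel edges are counted separately. We use the potential
\[
\Phi_i=\sum_{b\in U}W_i(b)\deg_i(b)=\sum_{a\in F_i}A_i(a),
\]
where both sums count $W_i(b)$ once for each edge from $b$ to $F_i$.

Condition on the first $i$ draws, and let $\Delta(a)=W_{i+1}(a)-W_i(a)$. If $a\notin F_i$, the
procedure stops before it reaches $e_{i+1}$, so $\Delta(a)=0$. If $a\in F_i$ is an endpoint of
$e_{i+1}$, the procedure pays $q(a,e_{i+1})$, and it pays $W_i(b)$ more if $e_{i+1}$ is an edge
$ab$. Hence for $a\in F_i$,
\begin{equation}\label{eq:rates}
\E[\Delta(a)]=\frac{q(a)+A_i(a)}{|\Omega|}\qquad\text{and}\qquad
\Pr[a\notin F_{i+1}]=\frac{\deg_i(a)}{|\Omega|}.
\end{equation}
Since $\deg_{i+1}\le\deg_i$, we have
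\[
\Phi_{i+1}=\sum_{a\in F_i}\Delta(a)\deg_{i+1}(a)+\sum_{a\in F_{i+1}}A_i(a)
\ \le\ \sum_{a\in F_i}\Delta(a)\deg_i(a)+\Phi_i-\sum_{a\in F_i\setminus F_{i+1}}A_i(a).
\]
When we take expectations using \eqref{eq:rates}, the terms $A_i(a)\deg_i(a)/|\Omega|$ cancel,
leaving
\[
\E[\Phi_{i+1}-\Phi_i]\le\sum_{a\in F_i}q(a)\cdot\Pr[a\notin F_{i+1}].
\]

Now remove the conditioning and sum over the steps. Each vertex becomes matched at most once and
$\Phi_0=0$, so $\E[\Phi_i]\le Q$ for every $i$, where $Q=\sum_{a\in U}q(a)$. By
\eqref{eq:rates}, each draw increases the expectation of $\sum_aW_i(a)$ by at most
$(Q+\E[\Phi_i])/|\Omega|\le2Q/|\Omega|$. Summing over the $m$ draws proves the lemma. \qed

\end{document}
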